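\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}

\title[Solitons for defocusing beams]{Failure of energy scattering for convex defocusing beam systems on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing nonlinear beam equation. Scattering in the energy space, conjectured by Levandosky and Strauss in high dimensions, was proved by Pausader in every dimension $d\ge2$, while the line was left open. We show that on the line the statement is false for vector-valued fields, even when the potential is strictly convex. For every $p>1$ we construct a potential which is homogeneous of degree $p+1$, smooth away from the origin, with Hessian comparable to $|u|^{p-1}$, and for which the equation has a smooth, exponentially localized travelling soliton. The ingredients of the proof are an exact solution of the local conservation laws, a two-scale construction of the profile and a convex extension argument. The scalar equation is not covered by our result.
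\end{abstract}

\maketitle

\section{Introduction}

Fourth order wave equations describe the vibrations of a beam resting on an elastic foundation, and they appear in models of suspension bridges, see e.g. \cite{MW}. When the restoring force stiffens with the displacement, the standard model is the defocusing beam equation
\begin{equation}\label{scalar}
\partial_t^2u+\Delta^2u+u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R^d.
\end{equation}
Levandosky \cite{Le} proved that solutions of small energy scatter when $p$ is energy subcritical and $p\ge1+8/d$. Levandosky and Strauss \cite{LS} found a Morawetz estimate for $d\geq5$, and conjectured that for energy subcritical $p>1+8/d$ the smallness assumption can be removed. Pausader proved the conjecture in \cite{P1}, and extended it to $2\le d\le4$ in \cite{P2}.

The proof in \cite{P2} follows the concentration/compactness and rigidity method of Kenig and Merle \cite{KM}. Equation \eqref{scalar} has neither Galilean nor Lorentz invariance, so the momentum of the minimal non-scattering solution cannot be set to zero. Pausader overcomes this by a virial identity in a direction orthogonal to the momentum. On the line there is no such direction, and to our knowledge the large data problem has remained open there, with no result in either sense. By contrast, one-dimensional scattering is known for the Klein--Gordon and Schr\"odinger equations \cite{Na}. For the generalized KdV equation, which also lacks a boost symmetry, Tao \cite{T0} found a substitute by comparing the centres of mass and of energy. It is natural to ask whether some substitute exists for beams.

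In this paper we study the question for fields with several components,
\begin{equation}\label{beam}
\partial_t^2u+\partial_x^4u+u+\nabla F(u)=0,\qquad u:\R\times\R\to\R^N,
\end{equation}
under a strong form of the defocusing assumption.

\begin{definition}\label{def:pot}
Let $p>1$. A function $F\in C^2(\R^N)\cap C^\infty(\R^N\setminus\{0\})$ is a \emph{convex defocusing potential of order $p$} if $F(\lambda u)=\lambda^{p+1}F(u)$ for all $\lambda>0$, and for some $C\geq1$
\[
C^{-1}|u|^{p-1}\,\mathrm{Id}\le D^2F(u)\le C|u|^{p-1}\,\mathrm{Id}.
\]
\end{definition}

The model is $F=|u|^{p+1}/(p+1)$. For any such potential $\nabla F$ is strictly monotone, $F\sim|u|^{p+1}$, and the Morawetz sign condition $u\cdot\nabla F-2F=(p-1)F\geq 0$ holds. Solutions of \eqref{beam} conserve the energy
\[
\mathcal E(u)=\int_\R\frac12|\partial_tu|^2+\frac12|\partial_x^2u|^2+\frac12|u|^2+F(u)\,dx .
\]
Since $H^2(\R)\subset L^\infty(\R)$, all data in $H^2\times L^2$ give rise to unique global solutions.

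\begin{definition}
A solution $u$ of \eqref{beam} \emph{scatters} as $t\to\pm\infty$ if there is a finite energy solution $u^\pm$ of $\partial_t^2u+\partial_x^4u+u=0$ such that $(u-u^\pm,\partial_tu-\partial_tu^\pm)(t)\to0$ in $H^2\times L^2$.
\end{definition}

Our main result is the following. We identify $\R^{17}$ with $\C^8\times\R$.

\begin{theorem}\label{main}
Let $p>1$. There is a convex defocusing potential $F$ of order $p$ on $\C^8\times\R$, invariant under $(\Phi,n)\mapsto(e^{i\theta}\Phi,n)$, such that \eqref{beam} has a nonzero smooth solution
\[
u(t,x)=\big(e^{-i\sigma t}\Phi(x-ct),\,n(x-ct)\big),\qquad c>0,\quad\sigma\in\R .
\]
The function $n$ has compact support, and $\Phi$ decays exponentially together with all its derivatives.
\end{theorem}

\begin{corollary}\label{cor}
For every $p>1$, and in particular in the whole Levandosky--Strauss range $p>9$, there is a convex defocusing system \eqref{beam} with a Schwartz solution which scatters in neither time direction.
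\end{corollary}

\begin{remark}
The dimension is sharp: for $d\geq2$ no solution of this type exists, whatever $N$ and $F$ are. The same is true on the line if $c=0$. See Proposition \ref{virial}.
\end{remark}

\begin{remark}
We do not decide whether the scalar equation \eqref{scalar} scatters on the line. Our potential is not radial, and not even. Theorem \ref{main} does show that scattering for $d=1$ cannot follow from the conservation laws, the dispersive estimates, and the sign, homogeneity and convexity of the potential. In particular, no monotonicity formula based on these properties alone can exclude solutions which are compact modulo translations. We have not tried to minimize the number of components.
\end{remark}

The idea of prescribing a solution first, and reading off the potential afterwards, is due to Tao \cite{T1,T2}. He used it to produce blow-up for supercritical defocusing wave and Schr\"odinger systems. In those works the potential is required to be positive and homogeneous, but not convex. Convexity is a condition on \emph{pairs} of points of the trajectory, and it is the main difficulty here.

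Let us describe the construction. The solution has three groups of components, all modulated on a long spatial scale $\e^{-1}$.
\begin{itemize}
\item The component $z\in\C^6$ oscillates at the wave number whose group velocity is $c$. It carries the exponential tails, where it solves an equation with a power nonlinearity.
\item The component $n\in\R$ is at rest in the moving frame. It lives near a local \emph{maximum} of the symbol in that frame, so it enters the virial identity with the sign opposite to the usual one. This balances the repulsion of the nonlinearity.
\item The component $v\in\C^2$ lives near a negative minimum of the symbol. It cancels the contribution of $n$ to $u\cdot\nabla F(u)$, which is negative and much too large.
\end{itemize}
The last cancellation takes place only on the diagonal. For two different points of the trajectory, $n$ and $v$ leave a term of relative size $\e^{-2}$, and this term has the sign required by convexity.

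In Section \ref{sec:red} we reduce Theorem \ref{main} to two local identities and one inequality. Section \ref{sec:ext} deals with the tails. The identities are solved in Section \ref{sec:con}, and the inequality is proved in Section \ref{sec:conv}. The proofs of two geometric lemmas are postponed to the Appendices.

\subsection{Notations}
We write $(a,b)$ for the real Euclidean product on $\C^k\times\R^l$, so that $(a,b)=\Re\sum a_j\bar b_j$ on $\C^k$. Primes denote derivatives in the variable $y$, and $D=-i\,d/dy$. We set
\[
q=p-1,\qquad I=(-1,1),\qquad \varrho(y)=1-y^2 .
\]
A smooth function on $I$ is \emph{tempered} if each of its derivatives is bounded by a constant times a power of $1/\varrho$. Tempered functions form an algebra $\mathcal T$, closed under differentiation and integration. Limits, and the symbol $o(1)$, refer to $\e\to0$.

\section{Virial Identities and Reduction to a Geometric Problem}\label{sec:red}

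We first record why the soliton must be one-dimensional and must move. The multiplier is the one of \cite{P2}.

\begin{prop}\label{virial}
Let $F$ be as in Definition \ref{def:pot} and let $R(t)$ be a one-parameter group of rotations of $\R^N$ preserving $F$. Suppose that $u=R(t)U(x-cte_1)$, with $U$ in the Schwartz class, solves $\partial_t^2u+\Delta^2u+u+\nabla F(u)=0$ on $\R\times\R^d$. If $d\ge2$ or $c=0$, then $U=0$.
\end{prop}

\begin{proof}
In both cases $\int(\partial_tu,x_d\partial_du+\frac12u)\,dx$ does not depend on time. By the equation, its derivative is $-2\int|\nabla\partial_du|^2dx-\frac{p-1}2\int F(u)\,dx$.
\end{proof}

\subsection{The ansatz}
By scaling, the coefficient of $u$ in \eqref{beam} may be replaced by any $m>0$. We take
\[
c=\sqrt{14},\qquad \sigma=-\frac{12}{\sqrt{14}},\qquad m=\frac{16}7+\e^2\mu .
\]
On functions $e^{-i\sigma t}\Phi(x-ct)$, the operator $\partial_t^2+\partial_x^4+m$ has the symbol $\xi^4+m-(\sigma+c\xi)^2=\ell(\xi)+\e^2\mu$, where
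\[
\ell(\xi)=\xi^4-14\xi^2+24\xi-8 .
\]
This polynomial has a double zero at $2$ and a negative minimum at $-3$:
\[
\ell(2+\xi)=10\xi^2+8\xi^3+\xi^4,\qquad \ell(-3+\xi)=-125+40\xi^2-12\xi^3+\xi^4 .
\]
Put $\zeta=x-ct$ and $y=\e\zeta$. We look for
\begin{equation}\label{ansatz}
u=\big(e^{i(2\zeta-\sigma t)}z(y),\ e^{i(-3\zeta-\sigma t)}v(y),\ n(y)\big)\in\C^6\times\C^2\times\R .
\end{equation}
Then
\begin{equation}\label{force}
-(\partial_t^2+\partial_x^4+m)u=\e^2\big(e^{i(2\zeta-\sigma t)}f_z,\ e^{i(-3\zeta-\sigma t)}f_v,\ f_n\big),
\end{equation}
where $f_z=-L_z(D)z$, $f_v=-L_v(D)v$, $f_n=-L_n(D)n$ and
\begin{align*}
L_z(\xi)&=\mu+10\xi^2+8\e\xi^3+\e^2\xi^4,\\
L_v(\xi)&=\mu-125\e^{-2}+40\xi^2-12\e\xi^3+\e^2\xi^4,\\
L_n(\xi)&=\mu+\tfrac{16}7\e^{-2}-14\xi^2+\e^2\xi^4 .
\end{align*}
We choose real numbers $\kappa=\kappa(\e)$ and $\mu=\mu(\e)$ such that
\begin{equation}\label{root}
L_z(\kappa-i)=0 .
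\end{equation}
The imaginary part of \eqref{root} reads $-20\kappa+8\e(1-3\kappa^2)+4\e^2\kappa(1-\kappa^2)=0$, and the real part then determines $\mu$. By the implicit function theorem there is a smooth solution with $\kappa(0)=0$ and $\mu(0)=10$.

\subsection{Local conservation laws}
For a vector-valued function $\phi(y)$ we introduce the \emph{Gram data}
\[
g_k=|\phi^{(k)}|^2\quad(k=0,1,2),\qquad j_0=(\phi',i\phi),\qquad j_1=(\phi'',i\phi').
\]
Let $L(\xi)=a_0+a_2\xi^2+a_3\xi^3+\e^2\xi^4$ have real coefficients, and let
\[
f=-L(D)\phi=-a_0\phi+a_2\phi''-ia_3\phi'''-\e^2\phi'''' .
\]
The Leibniz rule gives
\begin{equation}\label{laws}
(f,\phi)=P,\qquad (f,\phi')=H',\qquad (f,i\phi)=J',
\end{equation}
where
\begin{equation}\label{PHJ}
\begin{aligned}
P&=-a_0g_0+a_2\left(\tfrac12g_0''-g_1\right)+a_3(j_0''-j_1)-\e^2\left(\tfrac12g_0''''-2g_1''+g_2\right),\\
H&=-\tfrac12a_0g_0+\tfrac12a_2g_1+a_3j_1-\e^2\left(\tfrac12g_1''-\tfrac32g_2\right),\\
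J&=a_2j_0-a_3\left(\tfrac12g_0''-\tfrac32g_1\right)-\e^2(j_0''-2j_1).
\end{aligned}
\end{equation}
These densities are linear in the Gram data. The virial density $P-2H$ does not involve $a_0$, and
\begin{equation}\label{S}
P-2H=a_2\big((\phi'',\phi)-|\phi'|^2\big)\qquad\text{if } a_3=\e=0 .
\end{equation}

We write $P_z,P_v,P_n$ for the densities of the three groups of components, and similarly for $H$ and $J$. From now on $P=P_z+P_v+P_n$ and $H=H_z+H_v+H_n$. The two identities to be solved are
\begin{equation}\label{constraints}
J_z+J_v=0,\qquad P=(p+1)\left(H-5\e^{-1}J_v\right).
\end{equation}
The first expresses the phase invariance of $F$, and the second is Euler's relation.

When $P>0$, we normalize the solution and the force by setting, for $\theta\in S^1$,
\begin{equation}\label{XXi}
\begin{aligned}
X(\theta,y)&=P^{-\frac1{p+1}}\big(e^{i(\theta-\kappa y)}z,\ e^{i(\theta-\kappa y-5y/\e)}v,\ n\big),\\
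\Xi(\theta,y)&=P^{-\frac p{p+1}}\big(e^{i(\theta-\kappa y)}f_z,\ e^{i(\theta-\kappa y-5y/\e)}f_v,\ f_n\big).
\end{aligned}
\end{equation}
By \eqref{laws} we have $(\Xi,X)=1$ and
\begin{align*}
P\,(\Xi,\partial_\theta X)&=(J_z+J_v)',\\
P\,(\Xi,\partial_yX)&=\Big(H-5\e^{-1}J_v-\kappa(J_z+J_v)-\frac P{p+1}\Big)'.
\end{align*}
Therefore \eqref{constraints} implies
\begin{equation}\label{legendre}
(\Xi,X)=1,\qquad(\Xi,dX)=0 .
\end{equation}

The potential will be produced by the next lemma. It is a form of Ghomi's extension theorem for strictly convex submanifolds \cite{Gh}, and we prove it in Appendix \ref{appB}.

\begin{lemma}\label{extension}
Let $\Sigma$ be a compact Riemannian manifold with boundary. Let $X,\Xi:\Sigma\to\R^N$ be smooth maps satisfying \eqref{legendre} and, for some $c_0>0$,
\begin{equation}\label{convex}
1-\big(\Xi(a),X(b)\big)\ge c_0\operatorname{dist}(a,b)^2\qquad\forall\,a,b\in\Sigma .
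\end{equation}
Then there is a convex defocusing potential $F$ of order $p$ with $\nabla F(X)=\Xi$ on $\Sigma$. If a compact group of rotations preserves the set $\{(X(a),\Xi(a)):a\in\Sigma\}$, then $F$ can be chosen invariant under this group.
\end{lemma}

\section{The Exterior Profile}\label{sec:ext}

On $\C^3$ we use the norm $\|z\|^2=|z_1|^2+2|z_2|^2+3|z_3|^2$. On $\C^6=\C^3\times\C^3$ we set $\|(z^-,z^+)\|^2=\|z^-\|^2+\|z^+\|^2$. The dual norm is $\|\cdot\|_*$. Let
\[
F_0(z)=\frac{\|z\|^{p+1}}{p+1},\qquad\text{so that}\qquad\|\nabla F_0(z)\|_*=\|z\|^p .
\]
The unequal weights force the tail to bend, and we use this twice below.

\begin{lemma}\label{tail}
There are $r,\tau>0$ with $\tau^qe^{2q}<r$ and, for small $\e\ge0$, power series $a_\e:[-r,r]\to\C^3\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(1)] The function $\phi_\e(y)=\tau e^{(1+i\kappa)y}a_\e(\tau^qe^{qy})$ solves
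\[
L_z(D)\phi_\e+\nabla F_0(\phi_\e)=0\qquad\text{for } y\le2 .
\]
Its densities satisfy $J=0$ and $P=(p+1)H=\|\phi_\e\|^{p+1}$.
\item[(2)] $a_\e\to a_0$ with all derivatives on compact subsets of $(-r,r)$.
\item[(3)] On $[0,\tau^qe^{2q}]$ the entries of $a_0$ are positive, and $a_0/\|a_0\|$ is an embedding.
\item[(4)] $\det(\phi_0,\phi_0',\phi_0'')\ne0$ for $y\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=\operatorname{diag}(1,2,3)$ and $\mathbf 1=(1,1,1)$. Write $a(s)=\sum_{k\geq0}a^{(k)}s^k$ with $a^{(0)}=\mathbf 1$. In view of \eqref{root}, the equation in (1) is equivalent to
\begin{equation}\label{rec}
L_z(\xi_k)\,a^{(k)}=-\big[\|a\|^q\gamma a\big]_{k-1},\qquad \xi_k=\kappa-i(1+kq),\quad k\ge1,
\end{equation}
where $[\,\cdot\,]_k$ is the coefficient of $s^k$.

For small $\e>0$ the roots of $L_z$ are $\kappa\pm i$ and two real numbers $\e^{-1}(-4\pm\sqrt6+o(1))$. The last two are at distance at least $\e^{-1}$ from $\xi_k$. Hence $|L_z(\xi_k)|\ge kq(2+kq)$. For $\e=0$ we have $L_z(\xi_k)=-10kq(2+kq)$. It follows that the sequence $\{1/L_z(\xi_k)\}_{k\geq1}$ is bounded and converges in $\ell^\infty$ as $\e\to0$.

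Consider the Banach algebra of power series with norm $\sum|a^{(k)}|r^k$. By the binomial series, $a\mapsto\|a\|^q\gamma a$ is bounded and Lipschitz on a small ball centred at $\mathbf 1$, with radius and constants independent of $r$. Multiplication by $s$ has norm $r$. For small $r$, \eqref{rec} is thus a fixed point problem for a contraction which depends continuously on $\e$. This gives the equation in (1), and also (2). By \eqref{laws}, $J'=0$ and $H'=F_0(\phi_\e)'$. All densities vanish at $-\infty$, so (1) is proved.

For $\e=0$ the series is real, and \eqref{rec} gives
\[
a^{(1)}=c_1\gamma\mathbf 1,\qquad a^{(2)}=c_2\gamma^2\mathbf 1+c_3\gamma\mathbf 1,\qquad c_1,c_2>0 .
\]
Thus $a^{(0)},a^{(1)},a^{(2)}$ are linearly independent, and (3) holds for small $\tau$. Finally $\phi_0=\tau\sum_k a^{(k)}\tau^{kq}e^{(1+kq)y}$, so its Wronskian is a nonzero constant times $e^{3py}\big(1+O(\tau^qe^{qy})\big)$. This gives (4) for small $\tau$.
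\end{proof}

Fix a smooth real function $\chi$ with $\chi=1$ for $y\le1/4$ and $\chi=0$ for $y\geq1/2$. We define
\begin{equation}\label{z0}
z^\sharp_\e=(z^-_\e,z^+_\e),\qquad z^-_\e=\chi\phi_\e,\qquad z_\e^+(y)=\overline{z^-_\e(-y)} .
\end{equation}
The symbol $L_z$ is real, so the equation in Lemma \ref{tail}(1) is invariant under $\phi(y)\mapsto\overline{\phi(-y)}$. Hence $z_\e^\sharp$ solves it for $|y|\ge1/2$, where only one of its two halves is nonzero.

We denote by $Z=z_0^\sharp$ the limit profile, which is real, and we set
\[
G=10(Z''-Z),\qquad S_Z=10\big((Z'',Z)-|Z'|^2\big),\qquad\lambda=\frac{p+1}{p-1}.
\]
By Lemma \ref{tail}(1) and \eqref{S},
\begin{equation}\label{outside}
G=\nabla F_0(Z),\qquad\lambda S_Z=(G,Z)=\|Z\|^{p+1}>0\qquad\text{for }|y|\ge1/2 .
\end{equation}

\section{Construction of the Profile}\label{sec:con}

\subsection{The interior components}
Let
\[
\nu=Me^{-1/\varrho}\ \text{ on } I,\qquad \nu=0\ \text{ outside } I,
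\]
where $M$ is a large constant to be chosen. Then $(\log\nu)''=-(2+6y^2)\varrho^{-3}\le-2$. Every function in $\nu\mathcal T$ extends by zero to a smooth function on $\R$. Put $\beta=(\pi+y)/4$, which lies in $(\pi/6,\pi/3)$ for $|y|\le1$, and
\[
b_1=\frac{\nu\cos\beta}{\sqrt{125}},\qquad b_2=\frac{\nu\sin\beta}{\sqrt{125}} .
\]
Let $\alpha_1,\alpha_2\in\mathcal T$ be real functions with
\begin{equation}\label{alpha}
40\,\alpha_j'b_j^2+12\left(b_jb_j''-\tfrac12(b_j')^2\right)=0 .
\end{equation}
For a real function $h\in\nu\mathcal T$, independent of $\e$ and fixed below, we define
\begin{equation}\label{vn}
n=\frac{\sqrt7}4\,\nu,\qquad v_j=r_je^{i\e\alpha_j},\qquad r_1=b_1+\e^2h,\qquad r_2=b_2 .
\end{equation}
These functions are smooth on $\R$ and supported in $[-1,1]$. Write $(f_v)_j=(C_j+iQ_j)e^{i\e\alpha_j}$ with $C_j,Q_j$ real.

\begin{lemma}\label{expand}
The functions
\[
C_j-125\e^{-2}b_j,\qquad \e^{-3}Q_j,\qquad f_n+\tfrac{16}7\e^{-2}n
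\]
are polynomials in $\e$ and $\mu$ with coefficients in $\nu\mathcal T$. Moreover $J_v=O(\e^3)$ in $C^k(\R)$ for every $k$.
\end{lemma}

\begin{proof}
With $\partial_j=d/dy+i\e\alpha_j'$ we have
\[
C_j+iQ_j=(125\e^{-2}-\mu)r_j+40\partial_j^2r_j+12i\e\partial_j^3r_j-\e^2\partial_j^4r_j .
\]
The imaginary part contains only odd positive powers of $\e$. The coefficient of $\e$ is $40(2\alpha_j'b_j'+\alpha_j''b_j)+12b_j'''$. After multiplication by $b_j$ it becomes the derivative of the left-hand side of \eqref{alpha}, so it vanishes. The claims on $C_j$, $Q_j$ and $f_n$ follow. For the last claim, note that $J_v'=\sum Q_jr_j$ and that $J_v$ is supported in $[-1,1]$.
\end{proof}

Since $125(b_1^2+b_2^2)=\nu^2=\frac{16}7n^2$, the terms of order $\e^{-2}$ cancel in $P_v+P_n$ and in $H_v+H_n$. Both sums therefore converge in every $C^k$, and
\[
P_v+P_n\longrightarrow250\,b_1h+P_*,
\]
where $P_*\in\nu^2\mathcal T$ does not depend on $h$. By \eqref{S}, the sum $P_v+P_n-2(H_v+H_n)$ converges to
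\begin{align*}
S_\nu&=-14\cdot\tfrac7{16}\big(\nu\nu''-(\nu')^2\big)+\tfrac{40}{125}\big(\nu\nu''-(\nu')^2-\tfrac18\nu^2\big)\\
&=\nu^2\Big[\big(\tfrac{49}8-\tfrac8{25}\big)\,|(\log\nu)''|-\tfrac1{25}\Big]\ \ge\ \nu^2 .
\end{align*}
This positivity comes from the coefficient $-14=-c^2$ in $L_n$. It is what allows us to escape Proposition \ref{virial}.

Define
\[
P_0=\lambda(S_Z+S_\nu),
\]
and choose $h$ by the relation
\begin{equation}\label{h}
(G,Z)+250\,b_1h+P_*=P_0 .
\end{equation}
By \eqref{outside} the function $\lambda S_Z-(G,Z)$ is supported in $[-1/2,1/2]$. Hence $h\in\nu\mathcal T$, as required.

We now fix $M$ so large that
\begin{equation}\label{M}
P_0>\|Z\|^{p+1},\qquad P_0>\|G\|_*^{\frac{p+1}p},\qquad\nu^2+1500\,(G,Z)>0\qquad\text{on } I .
\end{equation}
For $1/2\le|y|<1$ these inequalities hold for every $M$, by \eqref{outside} and $S_\nu>0$. For $|y|\le1/2$ they hold for large $M$, because $Z$ does not depend on $M$ and $S_\nu\ge\nu^2\geq M^2e^{-8/3}$.

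\subsection{Exact solution of the conservation laws}
The triple $(z_\e^\sharp,v,n)$ solves \eqref{constraints} only approximately. We correct it by changing the Gram data of $z$. The tool is the following Frenet-type lemma, proved in Appendix \ref{appA}.

\begin{lemma}\label{gram}
Let $z_\e:\R\to\C^3$ be smooth, with $z_\e\to z_0$ in $C^\infty_{loc}$ and $\det(z_0,z_0',z_0'')\ne0$ on a compact interval $[y_1,y_2]$. Let $\delta g_1,\delta g_2,\delta j_0,\delta j_1$ be real smooth functions, supported in $[y_1,y_2]$, which tend to zero in every $C^k$. Then for small $\e$ there is a smooth $\tilde z_\e:\R\to\C^3$ with Gram data
\[
g_0,\quad g_1+\delta g_1,\quad g_2+\delta g_2,\quad j_0+\delta j_0,\quad j_1+\delta j_1,
\]
where $g_k,j_k$ are the Gram data of $z_\e$. Moreover $\tilde z_\e=z_\e$ for $y\le y_1$, and $\tilde z_\e\to z_0$ in $C^\infty_{loc}$. The same holds with $y\ge y_2$ in place of $y\le y_1$.
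\end{lemma}

\begin{prop}\label{exact}
For small $\e>0$ there is a smooth function $z:\R\to\C^6$ such that:
\begin{itemize}
\item[(1)] $z=z_\e^\sharp$ for $|y|\ge1$, and $z\to Z$ in $C^\infty_{loc}$;
\item[(2)] the triple $(z,v,n)$ satisfies \eqref{constraints} on $\R$;
\item[(3)] $P>0$ on $\R$, and $P\to P_0$ in $C^\infty_{loc}$.
\end{itemize}
\end{prop}

\begin{proof}
Consider the errors of the triple $(z^\sharp_\e,v,n)$,
\[
e_1=-(J_z+J_v),\qquad e_2=(p+1)\left(H-5\e^{-1}J_v\right)-P .
\]
By Lemma \ref{tail}(1) they are supported in $[-1,1]$. We claim that they tend to zero in every $C^k$. For $e_1$ this holds because $Z$ is real and $J_v=O(\e^3)$. For $e_2$, note that $P\to P_0$ by \eqref{h}, while $P-2H\to S_Z+S_\nu=P_0/\lambda$. Hence $(p+1)H\to P_0$, and the claim follows.

We keep $g_0$ fixed and vary the other Gram data of $z$. By \eqref{PHJ},
\begin{align*}
\delta J_z&=10\,\delta j_0+12\e\,\delta g_1-\e^2(\delta j_0''-2\,\delta j_1),\\
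\delta\big(P_z-(p+1)H_z\big)&=-5(p+3)\,\delta g_1+8\e\big(\delta j_0''-(p+2)\,\delta j_1\big)\\
&\qquad+\tfrac12\e^2\big((p+5)\,\delta g_1''-(3p+5)\,\delta g_2\big).
\end{align*}
The right-hand sides are exactly $e_1$ and $e_2$ if we take
\begin{equation}\label{inverse}
\begin{aligned}
\delta g_1&=-\frac{e_2+\frac25p\,\e\,e_1''}{5(p+3)},&\qquad\delta j_0&=\frac{e_1-12\e\,\delta g_1}{10},\\
\delta g_2&=\frac{53p+25}{5(3p+5)}\,\delta g_1'',&\qquad\delta j_1&=\frac12\,\delta j_0'' .
\end{aligned}
\end{equation}
These four functions are supported in $[-1,1]$ and tend to zero in every $C^k$.

By a fixed partition of unity, split each of them into a part supported in $[-1,1/4]$ and a part supported in $[-1/4,1]$. By Lemma \ref{tail}(4), we can apply Lemma \ref{gram} to $z_\e^-$ on the first interval, leaving it unchanged for $y\le-1$. Likewise we apply it to $z^+_\e$ on the second interval, leaving it unchanged for $y\ge1$. The new halves have the same $g_0$ as the old ones, so they still vanish for $y\geq1/2$ and for $y\le-1/2$ respectively. The Gram data of $z$ are the sums of those of its halves, and (1) and (2) follow.

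Finally $P=\|z\|^{p+1}>0$ for $|y|\ge1$, while $P\to P_0$ locally and $P_0>0$ on $[-1,1]$. This proves (3).
\end{proof}

\section{Convexity of the Profile}\label{sec:conv}

It remains to verify \eqref{convex}. We compactify the line to $\overline\R=[-\infty,\infty]$, using $s=e^{-q|y|}$ as a smooth coordinate near the endpoints. We fix a metric on $\overline\R$ which is Euclidean on $[-2,2]$, and we set $\Sigma=S^1\times\overline\R$.

\subsection{The exterior kernel}
The $\C^6$ components of $X$ and $\Xi$ are $e^{i\theta}w_\e$ and $e^{i\theta}w^*_\e$, where
\[
w_\e=P^{-\frac1{p+1}}e^{-i\kappa y}z,\qquad w_\e^*=P^{-\frac p{p+1}}e^{-i\kappa y}f_z .
\]
For $y\le-1$ we have $w_\e=(a_\e/\|a_\e\|,0)$, with $a_\e$ evaluated at $\tau^qs$, and $w_\e^*=\nabla F_0(w_\e)$. The symmetric formulas hold for $y\geq1$. By Lemma \ref{tail}(2) and Proposition \ref{exact}, the functions $w_\e,w_\e^*$ are smooth on $\overline\R$. They converge in $C^\infty(\overline\R)$ to the real functions
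\[
w_0=P_0^{-\frac1{p+1}}Z,\qquad w_0^*=P_0^{-\frac p{p+1}}G .
\]
In particular $X$ and $\Xi$ are smooth on $\Sigma$, and \eqref{legendre} holds up to the boundary.

For $y,\eta\in\overline\R$ and $\vartheta\in S^1$ we put
\[
k(y,\eta)=\big(w_0^*(y),w_0(\eta)\big),\qquad d^2=\operatorname{dist}(y,\eta)^2+|1-e^{i\vartheta}|^2 .
\]

\begin{lemma}\label{base}
Suppose that $y\notin I$ or $\eta\notin I$.
\begin{itemize}
\item[(1)] If $d\ne0$, then $1-k(y,\eta)\cos\vartheta>0$.
\item[(2)] If $d=0$, then at that point the Hessian of $1-k\cos\vartheta$ in the variables $(\eta,\vartheta)$ is positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
Outside $I$ we have $\|w_0\|=\|w_0^*\|_*=1$. Inside $I$ both norms are smaller than $1$, by \eqref{M}. This proves (1) when one of the points lies in $I$. When both lie outside $I$,
\[
1-k(y,\eta)\cos\vartheta=\tfrac12\big\|w_0(y)-e^{i\vartheta}w_0(\eta)\big\|^2 .
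\]
By Lemma \ref{tail}(3), $w_0$ embeds each of the two components of $\overline\R\setminus I$ in the unit sphere, and its entries are nonnegative. The two images lie in orthogonal subspaces. Both claims follow. At $y=\eta=\pm1$ the Hessian can be computed from outside $I$, since $k$ is smooth.
\end{proof}

\subsection{The two-point inequality}

\begin{prop}\label{twopoint}
For all sufficiently small $\e>0$, the maps \eqref{XXi} satisfy \eqref{convex} on $\Sigma$.
\end{prop}

\begin{proof}
We have to bound from below, by a positive multiple of $d^2$, the function
\[
\mathcal D_\e(y,\eta,\vartheta)=1-\big(\Xi(\theta,y),X(\theta+\vartheta,\eta)\big).
\]
It does not depend on $\theta$.

\emph{Step 1: decomposition.} For $y,\eta\in I$ set
\begin{gather*}
\Delta=\eta-y,\qquad \omega=P(y)^{-\frac p{p+1}}P(\eta)^{-\frac1{p+1}},\\
\psi_j=\vartheta-(5\e^{-1}+\kappa)\Delta+\e\big(\alpha_j(\eta)-\alpha_j(y)\big).
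\end{gather*}
The weight $\omega$ is bounded above and below uniformly in $\e$, and it converges in every $C^k$. The components $v$ and $n$ contribute to $(\Xi,X)$ the amount
\[
\omega\Big[\sum_{j=1}^2r_j(\eta)\big(C_j(y)\cos\psi_j+Q_j(y)\sin\psi_j\big)+f_n(y)n(\eta)\Big].
\]
Therefore $\mathcal D_\e=\mathcal A_\e+\omega\mathcal B_\e$, where
\begin{align*}
\mathcal B_\e&=\e^{-2}\nu(y)\nu(\eta)\Big(1-\cos\frac\Delta4\Big)+\sum_j(1-\cos\psi_j)\,C_j(y)r_j(\eta),\\
\mathcal A_\e&=1-\big(w_\e^*(y),e^{i\vartheta}w_\e(\eta)\big)-\omega K_\e-\omega\sum_jQ_j(y)r_j(\eta)\sin\psi_j,\\
K_\e&=\sum_jC_j(y)r_j(\eta)+f_n(y)n(\eta)+\e^{-2}\nu(y)\nu(\eta)\Big(1-\cos\frac\Delta4\Big).
\end{align*}
All terms carrying the factor $\omega$ extend smoothly by zero outside $I\times I$. With this convention the decomposition holds everywhere.

\emph{Step 2: the term $\mathcal A_\e$.} We have
\[
125\sum_jb_j(y)b_j(\eta)=\nu(y)\nu(\eta)\cos\frac\Delta4,\qquad \frac{16}7n(y)n(\eta)=\nu(y)\nu(\eta).
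\]
By Lemma \ref{expand}, the terms of order $\e^{-2}$ cancel in $K_\e$. So $\omega K_\e$ converges in every $C^k$ to a smooth function $K(y,\eta)$, which vanishes to infinite order when $y\notin I$ or $\eta\notin I$.

The last term of $\mathcal A_\e$ is $O(\e)$ in $C^2$. Indeed $Q_j$ carries a factor $\e^3$, each derivative of $\sin\psi_j$ costs at most $\e^{-1}$ times a tempered function, and tempered factors are absorbed by $\nu(y)\nu(\eta)$. Hence
\[
\mathcal A_\e\longrightarrow\mathcal A_0=1-k(y,\eta)\cos\vartheta-K(y,\eta)\qquad\text{in } C^2(\overline\R\times\overline\R\times S^1).
\]
By \eqref{legendre}, $\mathcal D_\e$ and its gradient vanish on $\{d=0\}$. The same is true of $\mathcal B_\e$, because $\Delta=\psi_j=0$ there. So it is true of $\mathcal A_\e$ and of $\mathcal A_0$, and Taylor's formula gives
\begin{equation}\label{Aest}
|\mathcal A_\e-\mathcal A_0|\le o(1)\,d^2 .
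\end{equation}

\emph{Step 3: the term $\mathcal B_\e$ is almost nonnegative.} By Lemma \ref{expand} and \eqref{vn}, there is $\delta>0$ such that $C_j$ and $r_j$ are positive on $\{\varrho\ge\e^\delta\}$ when $\e$ is small. Thus $\mathcal B_\e\geq0$ unless $\min\{\varrho(y),\varrho(\eta)\}<\e^\delta$.

For some fixed $l$, and all $y,\eta\in I$, we have
\begin{align*}
1-\cos\psi_j&\le C\e^{-2}\big(\varrho(y)\varrho(\eta)\big)^{-l}d^2,\\
|C_j(y)r_j(\eta)|&\le C\e^{-2}\big(\varrho(y)\varrho(\eta)\big)^{-l}\nu(y)\nu(\eta).
\end{align*}
The function $\varrho^{-2l}\nu$ is bounded, and it is at most $C\exp(-\e^{-\delta}/2)$ where $\varrho<\e^\delta$. We conclude that, everywhere,
\begin{equation}\label{Best}
\omega\mathcal B_\e\ge-o(1)\,d^2 .
\end{equation}

\emph{Step 4: conclusion.} Suppose that the proposition fails. Then along a sequence $\e\to0$ there are points $(y,\eta,\vartheta)$ with $d\neq0$ and $\mathcal D_\e\le o(1)d^2$. We may assume that they converge to a point $(y_*,\eta_*,\vartheta_*)$.

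\emph{Case 1: $y_*\notin I$ or $\eta_*\notin I$.} At the limit point $K$ vanishes to infinite order. Recall that $\mathcal A_0$ and its gradient vanish on $\{d=0\}$. By Lemma \ref{base}, we get $\mathcal A_0\ge c_1d^2$ in a neighbourhood of the limit point, for some $c_1>0$. This contradicts \eqref{Aest} and \eqref{Best}.

\emph{Case 2: $y_*,\eta_*\in I$ and $y_*\ne\eta_*$.} Along the sequence $\mathcal A_\e$ is bounded. The first term of $\mathcal B_\e$ tends to $+\infty$, and the others are nonnegative. Hence $\mathcal D_\e\to+\infty$, a contradiction.

\emph{Case 3: $y_*=\eta_*\in I$.} Put $\nu_*=\nu(y_*)>0$, and recall that $\sin\beta>1/2$. For small $\e$ we have
\[
C_1(y)r_1(\eta)\geq0,\qquad C_2(y)r_2(\eta)\ge\tfrac14\e^{-2}\nu_*^2,\qquad|\psi_2-\vartheta|\le6\e^{-1}|\Delta| .
\]
The last bound gives $|1-e^{i\vartheta}|^2\le37\big(|1-e^{i\psi_2}|^2+\e^{-2}\Delta^2\big)$. Therefore
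\[
\mathcal B_\e\ge\e^{-2}\nu_*^2\Big(\frac{\Delta^2}{40}+\frac{|1-e^{i\psi_2}|^2}8\Big)\ge\nu_*^2\Big(\frac{\Delta^2}{80\e^2}+\frac{|1-e^{i\vartheta}|^2}{3000}\Big).
\]
On the other hand,
\[
\mathcal A_0=\mathcal A_0|_{\vartheta=0}+\tfrac12k\,|1-e^{i\vartheta}|^2\ge-C\Delta^2+\tfrac12k\,|1-e^{i\vartheta}|^2 .
\]
Along the sequence, $\omega\to1/P_0(y_*)$ and $k\to(G,Z)(y_*)/P_0(y_*)$. Using \eqref{Aest} we obtain
\[
\mathcal D_\e\ge\Delta^2+\left(\frac{\nu_*^2+1500\,(G,Z)(y_*)}{3000\,P_0(y_*)}-o(1)\right)|1-e^{i\vartheta}|^2 .
\]
By \eqref{M} the fraction is positive, and this is again a contradiction.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\e>0$ so small that Propositions \ref{exact} and \ref{twopoint} apply. Lemma \ref{extension} provides a convex defocusing potential $F$ of order $p$, invariant under the phase rotations of $\C^8$, with $\nabla F(X)=\Xi$.

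Let $u$ be given by \eqref{ansatz}, and put $\theta=2\zeta-\sigma t+\kappa y$. Then $u=P^{1/(p+1)}X(\theta,y)$. By \eqref{force} and homogeneity,
\[
-(\partial_t^2+\partial_x^4+m)u=\e^2P^{\frac p{p+1}}\,\Xi(\theta,y)=\e^2\nabla F(u).
\]
The function $u(m^{-1/2}t,m^{-1/4}x)$ therefore solves \eqref{beam} with the potential $\e^2F/m$. It has the required form. The components $v$ and $n$ have compact support, and $z$ decays exponentially with all its derivatives by Lemma \ref{tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every finite energy solution of the linear equation tends to zero in $L^\infty(\R)$ as $t\to\pm\infty$. For data whose Fourier transforms lie in $C_c^\infty(\R\setminus\{0\})$ this follows from van der Corput's lemma, because $\sqrt{1+\xi^4}$ has positive second derivative for $\xi\ne0$. The general case follows by density, conservation of the linear energy and the embedding $H^2\subset L^\infty$. Hence a solution which scatters tends to zero in $L^\infty$. For the solution of Theorem \ref{main}, the norm $\|u(t)\|_{L^\infty}$ is a positive constant.
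\end{proof}

\appendix

\section{}\label{appA}

\begin{proof}[Proof of Lemma \ref{gram}]
Let $E$ be the matrix with columns $z_\e,z_\e',z_\e''$. For small $\e$ it is invertible on a fixed open interval containing $[y_1,y_2]$, and we work on this interval. We have $E'=E\mathsf A$, where $\mathsf A$ is a companion matrix: its first two columns are $(0,1,0)^T$ and $(0,0,1)^T$.

The Hermitian matrix $\Gamma=E^*E$, with indices $0,1,2$, is determined by the Gram data:
\begin{equation}\label{Gamma}
\Gamma_{kk}=g_k,\qquad\Gamma_{01}=\tfrac12g_0'+ij_0,\qquad\Gamma_{12}=\tfrac12g_1'+ij_1,\qquad\Gamma_{02}=\Gamma_{01}'-\Gamma_{11}.
\end{equation}
With $j_2=(z_\e''',iz_\e'')$, the last column of $\mathsf A$ is
\begin{equation}\label{column}
\Gamma^{-1}\big(\Gamma_{02}'-\Gamma_{12},\ \ \Gamma_{12}'-\Gamma_{22},\ \ \tfrac12g_2'+ij_2\big)^T .
\end{equation}

Define a Hermitian matrix $\tilde\Gamma$ and a companion matrix $\tilde{\mathsf A}$ by \eqref{Gamma} and \eqref{column}, using the new Gram data and the same $j_2$. The matrix $\tilde\Gamma$ is positive definite for small $\e$, so this is legitimate. Comparing entries one finds
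\begin{equation}\label{Lyap}
\tilde\Gamma'=\tilde{\mathsf A}^*\tilde\Gamma+\tilde\Gamma\tilde{\mathsf A}.
\end{equation}
Indeed the entries $00$, $01$, $11$ of \eqref{Lyap} follow from \eqref{Gamma}, and the entries $02$, $12$, $22$ follow from \eqref{column}.

Solve $\tilde E'=\tilde E\tilde{\mathsf A}$ with $\tilde E(y_1)=E(y_1)$. Since $\tilde{\mathsf A}$ is a companion matrix, the columns of $\tilde E$ are $\tilde z_\e,\tilde z_\e',\tilde z_\e''$ for some function $\tilde z_\e$. The matrix $\tilde E^*\tilde E$ solves the linear equation \eqref{Lyap} and equals $\tilde\Gamma$ at $y_1$. So it equals $\tilde\Gamma$ throughout, and $\tilde z_\e$ has the prescribed Gram data.

Outside $[y_1,y_2]$ we have $\tilde{\mathsf A}=\mathsf A$ and $\tilde\Gamma=\Gamma$. Hence $\tilde z_\e=z_\e$ for $y\le y_1$, and $\tilde z_\e=U_\e z_\e$ for $y\ge y_2$ with a constant unitary matrix $U_\e$. We extend $\tilde z_\e$ to $\R$ by these formulas. Since $\tilde{\mathsf A}-\mathsf A\to0$ in every $C^k$, we get $U_\e\to\mathrm{Id}$ and $\tilde z_\e\to z_0$. For the last statement of the lemma, start the integration from $y_2$.
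\end{proof}

\section{}\label{appB}

\begin{proof}[Proof of Lemma \ref{extension}]
By \eqref{convex}, $X$ is injective. Expanding \eqref{convex} to second order and using \eqref{legendre}, we see that the quadratic form $(d\Xi,dX)$ is positive definite. So $X$ is an embedding. We identify $\Sigma$ with its image.

\emph{Step 1: a local convex function.} Extend $\Sigma$ slightly beyond its boundary, extend $\Xi$ smoothly, and let $\pi$ be the nearest point projection onto the extended manifold. Near $\Sigma$ define
\[
V_1(u)=\big(\Xi(\pi u),u-\pi u\big)+\Lambda|u-\pi u|^2 .
\]
Since $\Xi$ is normal to $\Sigma$, we have $V_1=0$ and $\nabla V_1=\Xi$ on $\Sigma$. On tangent vectors, $D^2V_1$ equals $(d\Xi,dX)$. Hence, for $\Lambda$ large, $D^2V_1$ is positive definite on $\Sigma$, and so also near $\Sigma$.

\emph{Step 2: a global convex function.} For $\delta>0$ put
\[
T_a(u)=V_1(a)+\big(\nabla V_1(a),u-a\big)+\delta|u-a|^2 .
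\]
We claim that, if $\delta$ and the open neighbourhood $O$ of $\Sigma$ are small enough, then
\[
V_1(u)\ge T_a(u)\quad\forall\,u,a\in O,\qquad\text{and}\qquad\sup_{a\in O}T_a(0)<0 .
\]
For $u$ and $a$ closer than a fixed small distance, the first inequality follows from Step 1. For the remaining pairs it follows by compactness and continuity, because for distinct $u,a\in\Sigma$
\[
V_1(u)-V_1(a)-\big(\nabla V_1(a),u-a\big)=1-\big(\Xi(a),u\big)>0 .
\]
The second inequality holds because $T_a(0)=-1+\delta|a|^2$ for $a\in\Sigma$.

Let $V_2=\sup_{a\in O}T_a$. Then $V_2=V_1$ on $O$, $V_2(0)<0$, and $V_2-\delta|u|^2$ is convex on $\R^N$.

\emph{Step 3: smoothing.} Take $\chi_0\in C_c^\infty(O)$ equal to $1$ near $\Sigma$. Let $\tilde V_2$ be a mollification of $V_2$, and set
\[
V=\chi_0V_2+(1-\chi_0)\tilde V_2 .
\]
We have $D^2\tilde V_2\ge2\delta\,\mathrm{Id}$. Moreover $\tilde V_2\to V_2$ locally uniformly, and in $C^2$ on the support of $\chi_0$, as the mollification scale tends to zero. For a small enough scale, $V$ is therefore smooth and satisfies
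\[
D^2V\ge\delta\,\mathrm{Id},\qquad V(0)<0,\qquad V=0\ \text{ and }\ \nabla V=\Xi\ \text{ on }\Sigma .
\]
If a symmetry group is given, we average $V$ over it, which preserves these properties.

\emph{Step 4: the potential.} The set $\{V\le0\}$ is a compact convex body. It contains the origin in its interior, and its boundary is smooth with positive principal curvatures. Its Minkowski functional $\mathcal N$ is smooth and positive away from the origin, and $D^2\mathcal N$ is nonnegative with only the radial direction in its kernel. On $\Sigma$ we have $\mathcal N=1$ and $\nabla\mathcal N=\Xi/(\Xi,X)=\Xi$.

Set $F=\mathcal N^{p+1}/(p+1)$. Then $\nabla F(X)=\Xi$, and
\[
D^2F=p\,\mathcal N^{p-1}\,\nabla\mathcal N\otimes\nabla\mathcal N+\mathcal N^pD^2\mathcal N
\]
is positive definite away from the origin. The bounds in Definition \ref{def:pot}, and the $C^2$ regularity at the origin, follow by homogeneity.
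\end{proof}

\end{document}
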